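\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent{\sc Proof: }}
\newcommand{\qed}{\hfill{\sc Q.e.d.}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\rpd}{\mathbb{RP}^2}
\newcommand{\SL}{SL(3,\mathbb R)}
\newcommand{\wts}{\widetilde S}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}
\title{Convex Projective Structures, Cubic Differentials\\ and the Partial Legendre Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article gives a short proof of the correspondence between convex projective structures and cubic differentials. Every a priori estimate in it is either the maximum principle or a textbook estimate for {\em linear} elliptic equations.

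Throughout, $S$ is a closed connected oriented surface of genus at least $2$. A projective structure on $S$ is {\em convex} if it presents $S$ as the quotient of a convex domain of $\rpd$ by a group of projective transformations. We prove the following theorem of Labourie \cite{La1} and Loftin \cite{Lo1}.

\begin{theorem}\label{main}{\sc[Labourie, Loftin]}
The moduli space of convex projective structures on $S$ is homeomorphic, equivariantly under the mapping class group, to the moduli space of pairs $(J,Q)$ formed by a complex structure $J$ on $S$ and a $J$-holomorphic cubic differential $Q$.
\end{theorem}

We deduce it from Theorems \ref{cub} and \ref{conv}, which identify each side with a space of hyperbolic affine spheres. The hard step is to find an affine sphere over a given convex structure, which means solving the Monge--Amp\`ere equation $\det D^2u=u^{-4}$.

Loftin takes the solution from the work of Cheng and Yau \cite{CY1,CY3}. It can also be derived from their theorem on compact affine manifolds \cite{CY2}. These results rest on nonlinear estimates for the second and third derivatives. Labourie solves the equation on $S$, and obtains compactness from Gromov's theorem on pseudo-holomorphic curves. His later proof \cite{La2} uses Higgs bundles, and reaches convex structures through the theorem of Choi and Goldman \cite{CG}. Recently Fox \cite{Fox} constructed a weak solution by a variational method in all dimensions, and proved its smoothness with Caffarelli's regularity theory. None of these tools is needed below. The article runs as follows.

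\subparagraph{The Monge--Amp\`ere equation.}
As in \cite{La1}, we start from Vinberg's invariant surface, deform it, and get a $C^0$ bound from the maximum principle. The simplification lies in Proposition \ref{compact}, which passes directly from this bound to bounds of all orders. A Legendre transform in one variable turns the equation into
$$v_{tt}+Fv_{pp}=0,$$
and the $C^0$ bound says precisely that this equation is uniformly elliptic.

The transform is classical; see Schulz \cite{Sch} for the theory of Lewy and Heinz. The closest analytic precedent is Liu's proof \cite{Liu} of the interior $C^2$ estimate in the plane. In the local theory, the price of the transform is a strict convexity estimate, without which its domain might collapse. Our observation is that here the domain is given in advance. The solutions are comparable to Vinberg's function, which has infinite slope at the boundary, so all the transforms are defined on one fixed rectangle. The strong maximum principle then lets us transform back.

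\subparagraph{Convexity.}
We must also know that an affine sphere over $S$ defines a convex structure. This goes back to Koszul \cite{Ko}, and is proved in \cite{Lo2,La1} by following geodesics. We follow them too. Parametrising them by arc length reduces the argument to one scalar linear differential equation.

\subparagraph{Cubic differentials.}
The passage from $(J,Q)$ to an affine sphere is due to Wang \cite{Wa}. We include it, and prove continuity in both directions with the implicit function theorem.

\subparagraph{Appendix.}
The facts about elliptic equations that we use are stated in the Appendix as (L1), (L2), (L3) and Lemma \ref{holder}.

\tableofcontents

\section{Projective structures}

\subsection{Definitions}

We identify the group of projective transformations of $\rpd$ with $\SL$. A {\em projective structure} on $S$ is a local diffeomorphism $\dev:\wts\to\rpd$, equivariant under a representation of $\pi_1(S)$ in $\SL$, and considered up to composition with $\SL$. It is {\em convex} if $\dev$ is injective and its image $\Omega$ is a bounded convex domain in some affine chart. In genus at least $2$, omitting the word ``bounded'' gives the same class of structures, by results of Kuiper and Benz\'ecri \cite[\S3.2]{Go}.

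Let $\mathcal P$ be the space of convex structures, with the topology of smooth convergence of developing maps on compact sets. Let $\mathcal Q$ be the space of pairs $(J,Q)$, where $J$ is compatible with the orientation, with the smooth topology. Such a pair is determined by the conformal class of $J$ and the tensor $\Re Q$, so all diffeomorphisms of $S$ act on $\mathcal Q$. The moduli spaces in Theorem \ref{main} are the quotients of $\mathcal P$ and $\mathcal Q$ by the diffeomorphisms isotopic to the identity.

\subsection{Lifts and connections}\label{lifts}

This paragraph recalls the standard language of centroaffine geometry. A {\em lift} of a projective structure is an equivariant map $x:\wts\to\RR^3\setminus\{0\}$ which projects to $\dev$, and for which the area form
$$\omega_x(X,Y)=\det\big(x,dx(X),dx(Y)\big)$$
is positive. Since $\omega_{fx}=f^3\omega_x$, every positive area form on $S$ is $\omega_x$ for exactly one lift: local solutions are unique, so they glue and are equivariant. Any two lifts differ by a positive function on $S$.

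A lift defines a torsion free connection $\nabla$ and a symmetric tensor $h$ on $S$ by
\begin{equation}\label{struct}
X\cdot dx(Y)=dx(\nabla_XY)+h(X,Y)\,x .
\end{equation}
Differentiating gives $\nabla\omega_x=0$ and
\begin{equation}\label{E}
(\nabla_Xh)(Y,Z)=(\nabla_Yh)(X,Z),\qquad R^\nabla(X,Y)Z=h(X,Z)Y-h(Y,Z)X .
\end{equation}

Conversely, let $\nabla$ be torsion free and preserve a positive area form $\omega$, let $h$ be symmetric, and assume (\ref{E}). Then the connection
$$D_X(Y,\lambda)=\big(\nabla_XY+\lambda X,\ d\lambda(X)+h(X,Y)\big)$$
on $TS\oplus\RR$ is flat and preserves a volume form. Read in a parallel frame over $\wts$, the section $(0,1)$ is a lift of a projective structure, with invariants $(\nabla,h,\omega)$. This lift is unique up to $\SL$. It depends continuously on $(\nabla,h,\omega)$, because parallel transport does.

\subsection{Affine spheres}

We call a lift {\em positive} if $h$ is positive definite. We then write $dA_h$ for the area form of $h$, and define a function on $S$ by
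$$M(x)=2\log\frac{dA_h}{\omega_x}.$$
An {\em affine sphere} is a positive lift with $M(x)=0$.

Let $f$ be a positive function on $S$. Substituting $x=f\cdot(x/f)$ in (\ref{struct}) shows that the tensor of $x/f$ is $h-f^{-1}\nabla df$. So when both lifts are positive,
\begin{equation}\label{scale}
M(x/f)=M(x)+6\log f+\log{\det}_h\big(h-f^{-1}\nabla df\big).
\end{equation}

In an affine chart with coordinates $(s,t)$, write $x=-(s,t,1)/u$ with $u<0$. Then $x/f$ corresponds to $fu$. Since $ux$ is affine in $(s,t)$, we find $h=D^2u/|u|$ and $\omega_x=|u|^{-3}ds\wedge dt$. Thus $x$ is positive if and only if $D^2u>0$, and then
\begin{equation}\label{MA}
\det D^2u=e^{M(x)}u^{-4}.
\end{equation}

\section{Convex projective structures}

We show that a projective structure is convex if and only if it has a positive lift.

\subsection{Vinberg's lift}

Take a convex structure and any lift $x$. The cone $\cC=\RR_{>0}\cdot x(\wts)$ is invariant under the holonomy. We choose unimodular coordinates in which it is the cone over $\Omega\times\{1\}$, with $\Omega\subset\RR^2$ bounded and convex, and we identify $\wts$ with $\Omega$.

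\begin{lemma}\label{vinberg}{\sc[Vinberg \cite{Vi}]}
A convex structure has a positive lift $x_0$ whose function $u_0$ has the following property. For all $b\in\pr\Omega$ and $y\in\Omega$, as $\e\to0^+$,
\begin{equation}\label{slope}
u_0\big(b+\e(y-b)\big)\to0,\qquad \e^{-1}\big|u_0\big(b+\e(y-b)\big)\big|\to\infty .
\end{equation}
\end{lemma}

\proof Let $\cC^*$ be the open cone of linear forms which are positive on $\overline\cC\setminus\{0\}$. For $z\in\cC$ put
$$\chi(z)=\int_{\cC^*}e^{-\xi(z)}\,d\xi .$$
This function is smooth, invariant under the holonomy and homogeneous of degree $-3$, and its Hessian is positive definite. Let $x_0$ be the lift with $\chi\circ x_0=1$, so that $u_0(y)=-\chi(y,1)^{-1/3}$. Differentiating $\chi\circ x_0=1$ twice gives $D^2\chi(dx_0,dx_0)-3h=0$. Hence $x_0$ is positive.

Put $\hat b=(b,1)$, $\hat y=(y,1)$ and $z_\e=(1-\e)\hat b+\e\hat y$. Let $\xi_0\neq0$ be a form which is nonnegative on $\cC$ and vanishes at $\hat b$. Translation by positive multiples of $\xi_0$ maps $\cC^*$ into itself and preserves $\xi(\hat b)$. So $\int_{\cC^*}e^{-\xi(\hat b)}d\xi=\infty$, and $\chi(z_\e)\to\infty$ by Fatou's lemma. On the other hand,
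$$\e^3\chi(z_\e)=\chi\big(\hat y+\tfrac{1-\e}{\e}\,\hat b\big)\to0$$
by dominated convergence. These two limits are (\ref{slope}). \qed

\subsection{Positive lifts and convexity}

\begin{proposition}\label{koszul}
A projective structure on $S$ which has a positive lift $x$ is convex.
\end{proposition}

\proof Consider the curves $c(r)$ of unit speed for $h$ which satisfy
$$\nabla_{\dot c}\dot c=a\,\dot c,\qquad\hbox{where } a=-\tfrac12(\nabla_{\dot c}h)(\dot c,\dot c).$$
This equation preserves the condition $h(\dot c,\dot c)=1$, so it defines a flow on the compact unit tangent bundle of $S$. Hence the curves exist for all $r$, and $|a|\leq K$ for some constant $K>0$.

Fix $o\in\wts$. Let $\xi_o$ be the linear form equal to $1$ on $x(o)$ and to $0$ on the image of $dx_o$. For a unit vector $V$ at $o$, let $c_V$ be the curve with initial velocity $V$. By (\ref{struct}), $z=x\circ c_V$ solves $z''=az'+z$. Therefore
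$$x(c_V(r))=\ell(r)\,x(o)+m(r)\,dx(V),$$
where $\ell$ and $m$ solve the same equation, with $\ell(0)=m'(0)=1$ and $\ell'(0)=m(0)=0$. We have
$$\ell'(r)=\int_0^r\exp\Big(\int_\tau^ra\Big)\,\ell(\tau)\,d\tau .$$
It follows that $\ell\geq1$ for $r\geq0$, and then that $\ell'(r)\geq(1-e^{-Kr})/K$. So $\ell(r)\to\infty$, uniformly in $V$. The Wronskian $m'\ell-m\ell'$ is positive, so $m/\ell$ is strictly increasing.

Define a continuous map $E:T_o\wts\to\wts$ by $E(rV)=c_V(r)$ for $r\geq0$. In the affine chart $\xi_o=1$,
$$\dev\circ E\,(rV)=x(o)+\frac{m(r)}{\ell(r)}\,dx(V).$$
Thus $\dev\circ E$ is injective, and $E$ has open image by invariance of domain. Since $\xi_o\circ x\circ E=\ell$ tends to infinity, $E$ is proper. Hence $E$ is onto.

It follows that $\dev$ is injective, that $\xi_o$ is positive on the cone $\cC=\RR_{>0}\cdot x(\wts)$, and that $\cC$ is star-shaped about $x(o)$. As $o$ is arbitrary, $\cC$ is convex.

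Finally, the forms $\xi_o$ span the dual of $\RR^3$. Indeed, a vector annihilated by all of them equals $dx(Z)$ for some vector field $Z$ on $\wts$. Differentiating gives $h(\cdot,Z)=0$, so the vector is zero. Hence three independent forms are positive on $\cC$, and the image of $\dev$ lies in a triangle. \qed

\section{Cubic differentials and convex structures}

Let $\mathcal A$ be the space of pairs $(\nabla,h)$ which come from affine spheres, with the smooth topology. We identify it first with $\mathcal Q$ and then with $\mathcal P$.

\subsection{From cubic differentials to affine spheres}

Let $h$ be a metric, with complex structure $J$, Levi-Civita connection $\bar\nabla$ and curvature $\kappa$. Write any other connection as $\nabla=\bar\nabla+A$, and put $P(X,Y,Z)=h(A(X)Y,Z)$.

\begin{theorem}\label{cub}
If $(\nabla,h)\in\mathcal A$, then $P=\Re Q$ for a $J$-holomorphic cubic differential $Q$. The resulting map $\mathcal A\to\mathcal Q$ is a homeomorphism.
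\end{theorem}

For $Q=q\,dz^3$ and $h=\lambda^2|dz|^2$, we write $|Q|_h=|q|/\lambda^3$.

\begin{lemma}\label{pick}
The pair $(\nabla,h)$ belongs to $\mathcal A$ if and only if $P=\Re Q$ with $Q$ holomorphic, and $\kappa=-1+2|Q|_h^2$.
\end{lemma}

\proof By Paragraph \ref{lifts}, the pair belongs to $\mathcal A$ exactly when $\nabla$ is torsion free, preserves $dA_h$ and satisfies (\ref{E}). The first condition says that $P$ is symmetric in $X$ and $Y$. Since
$$(\nabla_Xh)(Y,Z)=-P(X,Y,Z)-P(X,Z,Y),$$
the first equation of (\ref{E}) then says that $P$ is totally symmetric. The condition $\nabla dA_h=0$ says that $P$ is trace free. Together they mean that $P=\Re Q$ for a smooth cubic differential $Q$.

At any given point, choose a holomorphic coordinate $z=z_1+iz_2$ with $h=(1+O(|z|^2))|dz|^2$, and write $Q=(a-ib)\,dz^3$. Up to $O(|z|^2)$, the matrices $A_j=A(\pr_j)$ are
$$A_1=\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\qquad A_2=\begin{pmatrix}b&-a\\ -a&-b\end{pmatrix}.$$
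Thus $[A_1,A_2]=2|Q|_h^2J$ at $z=0$, and at that point
$$R^\nabla(\pr_1,\pr_2)=(\pr_1A_2-\pr_2A_1)+\big(2|Q|_h^2-\kappa\big)J .$$
The second equation of (\ref{E}) asks that this be equal to $J$. The symmetric part of this condition is the Cauchy--Riemann equation for $a-ib$. The skew part is $\kappa=-1+2|Q|_h^2$. \qed

\subsubsection{Proof of Theorem \ref{cub}}

The map is well defined by Lemma \ref{pick}, and it is clearly continuous. Fix $(J,Q)$ and a metric $g$ in the conformal class of $J$. By the lemma, the preimages of $(J,Q)$ correspond to the metrics $h=e^{2\psi}g$ which solve Wang's equation
\begin{equation}\label{wang}
\Delta_g\psi=\kappa_g+e^{2\psi}-2|Q|_g^2\,e^{-4\psi}.
\end{equation}
Take $g$ hyperbolic. The right side is nonpositive for $\psi=0$ and positive for large constants, so (L3) gives a solution. The right side is also strictly increasing in $\psi$. Looking at the extrema of the difference of two solutions, we see that the solution is unique.

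Now let $(J_n,Q_n)\to(J,Q)$, and let $h$ be the solution for $(J,Q)$. The metrics $g_n=\frac12\big(h+h(J_n\cdot,J_n\cdot)\big)$ are conformal for $J_n$ and converge to $h$. For $g=h$, the linearisation of (\ref{wang}) at the solution $\psi=0$ is $\Delta_h-2-8|Q|_h^2$, which is invertible by (L2). By the implicit function theorem and uniqueness, the solutions $\psi_n$ for $(g_n,Q_n)$ tend to $0$ in every $C^{k,\alpha}$. So the inverse map is continuous. \qed

\subsection{From convex structures to affine spheres}

By Proposition \ref{koszul}, the projective structure of an affine sphere is convex. This defines a continuous map $\mathcal A\to\mathcal P$.

\begin{theorem}\label{conv}
Exactly one lift of each convex structure is an affine sphere, and the map $\mathcal A\to\mathcal P$ is a homeomorphism.
\end{theorem}

The proof takes three propositions.

\subsubsection{The maximum principle}

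\begin{proposition}\label{max}
If $x$ and $x/f$ are positive lifts, then
$$6\sup|\log f|\leq\sup|M(x/f)-M(x)|.$$
\end{proposition}

\proof At a maximum of $f$ we have $\nabla df\leq0$, so the last term of (\ref{scale}) is nonnegative. At a minimum it is nonpositive. \qed

\begin{proposition}\label{open}
Let $x$ be a positive lift. For every $k\geq0$, the map $f\mapsto M(x/f)$ from $C^{k+2,\alpha}(S)$ to $C^{k,\alpha}(S)$ is defined near $f=1$ and has invertible differential at that point.
\end{proposition}

\proof By (\ref{scale}), the differential is $\phi\mapsto6\phi-\operatorname{trace}_h\nabla d\phi$. It is invertible by (L2). \qed

\subsubsection{Compactness}

\begin{proposition}\label{compact}
Let $x_0$ be the lift of Lemma \ref{vinberg}. Let $x_n=x_0/f_n$ be positive lifts such that the functions $\theta_n=M(x_n)$ are bounded in $C^\infty(S)$. Then the functions $\log f_n$ are bounded in $C^\infty(S)$.
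\end{proposition}

\proof By Proposition \ref{max}, there is $c>0$ with $c\leq f_n\leq c^{-1}$. So the convex functions $u_n=f_nu_0$ on $\Omega$ satisfy
\begin{equation}\label{un}
c\,|u_0|\leq|u_n|\leq c^{-1}|u_0|,\qquad \det D^2u_n=e^{\theta_n}u_n^{-4}.
\end{equation}
Being convex and locally uniformly bounded, they are uniformly Lipschitz on compact subsets of $\Omega$. Since $S$ is compact, it is enough to bound all derivatives of $u_n$ on a neighbourhood of a given point, which we take as the origin. Choose $\e>0$ and $a>0$ such that $[-\e,\e]^2\subset\Omega$ and $|\pr_su_n|\leq a$ on this square for all $n$.

\medskip
{\em Step 1: a fixed rectangle.} We claim that $\Omega$ contains a rectangle $[s_-,s_+]\times[-\delta,\delta]$, with $s_-<-\e$, $s_+>\e$ and $0<\delta\leq\e$, such that
\begin{equation}\label{ends}
\pr_su_n(s_-,t)<-2a,\qquad \pr_su_n(s_+,t)>2a\qquad\hbox{for all $n$ and all } |t|\leq\delta .
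\end{equation}
Let $(b,0)\in\pr\Omega$ with $b>0$. For $\e<s'<s_+<b$ and small $t$, convexity and (\ref{un}) give
$$\pr_su_n(s_+,t)\geq\frac{u_n(s_+,t)-u_n(s',t)}{s_+-s'}\geq\frac{c\,|u_0(s',t)|-c^{-1}|u_0(s_+,t)|}{s_+-s'} .$$
The right side does not depend on $n$. By the second limit in (\ref{slope}), we can fix $s'$ with $c\,|u_0(s',0)|>2a(b-s')$. By the first, we can then fix $s_+$ so close to $b$ that the right side exceeds $2a$ at $t=0$, and hence for small $t$. The other end is symmetric.

\medskip
{\em Step 2: the transform.} Let $R=(-2a,2a)\times(-\delta,\delta)$. For $(p,t)\in R$, (\ref{ends}) and $\pr_s^2u_n>0$ give a unique $\sigma_n(p,t)\in(s_-,s_+)$ with $\pr_su_n(\sigma_n,t)=p$. The function $\sigma_n$ is smooth. Put
$$v_n(p,t)=p\,\sigma_n-u_n(\sigma_n,t).$$
We drop the index $n$ in this step and the next, and evaluate $u$ and its derivatives at $(\sigma,t)$. From $\sigma_p=1/u_{ss}$ and $\sigma_t=-u_{st}/u_{ss}$ we get
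$$v_p=\sigma,\qquad v_t=-u_t,\qquad v_{pp}=\frac1{u_{ss}}>0,\qquad v_{tt}=-\frac{\det D^2u}{u_{ss}} .$$
Since $u=pv_p-v$, the equation in (\ref{un}) becomes
\begin{equation}\label{lin}
v_{tt}+Fv_{pp}=0,\qquad F=e^{\theta(v_p,t)}\,(pv_p-v)^{-4}.
\end{equation}
The point $(\sigma,t)$ stays in the compact rectangle of Step 1. So, uniformly in $n$, the function $v$ is bounded in $C^1(R)$, the function $pv_p-v$ stays in a compact interval of $(-\infty,0)$, and $F$ lies between two positive constants.

\medskip
{\em Step 3: linear estimates.} Differentiating (\ref{lin}) in $p$ gives $\sigma_{tt}+(F\sigma_p)_p=0$. By Lemma \ref{holder}, $\sigma=v_p$ is locally bounded in some $C^\alpha$, and therefore so is $F$. The Schauder estimates (L2), applied to (\ref{lin}), bound $v$ locally in $C^{2,\alpha}$. This bounds $F$ in $C^{1,\alpha}$, hence $v$ in $C^{3,\alpha}$, and so on. Thus all derivatives of $v$ and $F$ are bounded on compact subsets of $R$, uniformly in $n$.

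\medskip
{\em Step 4: transforming back.} We claim that the functions $\pr_p^2v_n$ have a common positive lower bound on $R'=[-a,a]\times[-\delta/2,\delta/2]$. Otherwise a subsequence of $(v_n,F_n)$ converges smoothly on compact subsets of $R$ to a solution $(v,F)$ of $v_{tt}+Fv_{pp}=0$, with $F>0$, for which $w=v_{pp}\geq0$ vanishes somewhere. Differentiating twice in $p$ gives
$$w_{tt}+Fw_{pp}+2F_pw_p+F_{pp}w=0 .$$
By the strong maximum principle (L1), $w$ is identically zero. But the choice of $a$ gives $\sigma_n(a,0)\geq\e$ and $\sigma_n(-a,0)\leq-\e$, so
$$\int_{-a}^aw(p,0)\,dp=\lim\big(\sigma_n(a,0)-\sigma_n(-a,0)\big)\geq2\e .$$
This contradiction proves the claim.

On $R'$, the maps $(p,t)\mapsto(\sigma_n,t)$ therefore have bounded derivatives of every order, and their Jacobians $\pr_p^2v_n$ are bounded away from zero. Their inverses $(s,t)\mapsto(\pr_su_n,t)$ send $[-\e,\e]\times[-\delta/2,\delta/2]$ into $R'$. So on this neighbourhood of the origin the inverses have bounded derivatives of every order. The same then holds for $u_n=ps-v_n(p,t)$, where $p=\pr_su_n$. \qed

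\subsubsection{Proof of Theorem \ref{conv}}

Uniqueness follows from Proposition \ref{max}. For existence, let $I$ be the set of $\tau\in[0,1]$ for which some positive lift $x$ satisfies $M(x)=(1-\tau)M(x_0)$. It contains $0$. It is open by Proposition \ref{open}, since $C^{2,\alpha}$ solutions are smooth by (L2).

If $\tau_n\in I$ tends to $\tau$, then by Proposition \ref{compact} a subsequence of the corresponding lifts converges smoothly to a lift $x$. The tensor $h$ of $x$ is nonnegative. It is nondegenerate, because the functions $M(x_n)$ are bounded. So $\tau\in I$. Hence $I=[0,1]$, and $\tau=1$ gives an affine sphere.

It remains to show that the affine sphere depends continuously on the structure. Let $\mathfrak p_n\to\mathfrak p$ in $\mathcal P$. Let $x$ be the affine sphere of $\mathfrak p$, and let $y_n$ be the lift of $\mathfrak p_n$ with $\omega_{y_n}=\omega_x$. The invariants $(\nabla_n,h_n)$ of $y_n$ converge smoothly to those of $x$. So $y_n$ is positive for large $n$, and $M(y_n)\to0$ smoothly.

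Write the equation $M(y_n/f)=0$ by means of (\ref{scale}), and regard $(\nabla_n,h_n)$ as a parameter. By Proposition \ref{open} and the implicit function theorem, for large $n$ it has a solution $f_n$ close to $1$. By uniqueness, $y_n/f_n$ is the affine sphere of $\mathfrak p_n$, and $f_n\to1$ in every $C^{k,\alpha}$. So the invariants of $y_n/f_n$ converge to those of $x$. \qed

\subsection{Proof of Theorem \ref{main}}

Theorems \ref{cub} and \ref{conv} give homeomorphisms $\mathcal Q\leftarrow\mathcal A\to\mathcal P$. Both commute with pull-back by diffeomorphisms of $S$. When a diffeomorphism reverses the orientation, one also replaces $x$ by $-x$, which changes neither $(\nabla,h)$ nor $\dev$. Dividing by the diffeomorphisms isotopic to the identity, we obtain a homeomorphism of the moduli spaces which commutes with the mapping class group. \qed

\section{Appendix: linear elliptic theory}

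\subsection{Standard facts}

Let $L=a^{ij}\pr_i\pr_j+b^i\pr_i+c$ be an elliptic operator with smooth coefficients, and let $0<\alpha<1$.

\begin{itemize}
\item[(L1)] On a connected open set, a solution $w\geq0$ of $Lw=0$ which vanishes at one point vanishes identically. The sign of $c$ plays no role, since $c$ may be replaced by $\min(c,0)$ in the inequality $Lw\leq0$. See \cite[Theorem 3.5]{GT}.

\item[(L2)] If $Lv=0$, the $C^{k+2,\alpha}$ norm of $v$ on a compact subset is bounded in terms of $\sup|v|$, the ellipticity constants and the $C^{k,\alpha}$ norms of the coefficients on a neighbourhood of that subset. On a closed surface, $L:C^{k+2,\alpha}\to C^{k,\alpha}$ is invertible if $c<0$. See \cite[Chapter 6]{GT}. Applied to difference quotients, these estimates show that a $C^{2,\alpha}$ solution of a smooth nonlinear elliptic equation is smooth \cite[Lemma 17.16]{GT}.

\item[(L3)] Let $G$ be smooth on $S\times\RR$, with $G(\cdot,r_0)\leq0\leq G(\cdot,r_1)$ for some constants $r_0\leq r_1$. Then $\Delta\psi=G(\cdot,\psi)$ has a smooth solution, obtained by monotone iteration of linear equations \cite[Chapter V, \S1]{SY}.
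\end{itemize}

\subsection{The H\"older estimate}

The next lemma is due to Morrey, and is a special case of \cite[Theorem 8.24]{GT}. In the plane it has a short proof by Widman's hole-filling argument.

\begin{lemma}\label{holder}
Let $\sigma$ be a smooth bounded solution of $\sigma_{tt}+(F\sigma_p)_p=0$ on an open set of $\RR^2$, where $\Lambda^{-1}\leq F\leq\Lambda$. Then, for some $\alpha\in(0,1)$ depending only on $\Lambda$, the $C^\alpha$ norm of $\sigma$ on each compact subset is bounded in terms of $\Lambda$, $\sup|\sigma|$ and the distance to the boundary.
\end{lemma}

\proof Consider concentric discs $B_r$, and put $e(r)=\int_{B_r}|d\sigma|^2$. Let $\zeta$ be a cut-off function equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|d\zeta|\leq2/r$. Multiplying the equation by $\zeta^2(\sigma-\mu)$, where $\mu$ is any constant, and integrating by parts gives
$$e(r)\leq Cr^{-2}\int_{B_{2r}\setminus B_r}(\sigma-\mu)^2,$$
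with $C$ depending only on $\Lambda$. The choice $\mu=0$ bounds $e(r)$ by a multiple of $\sup\sigma^2$. If $\mu$ is the mean of $\sigma$ on the annulus, the Poincar\'e inequality gives $e(r)\leq C'\big(e(2r)-e(r)\big)$, that is, $e(r)\leq\frac{C'}{C'+1}\,e(2r)$. Iterating, we get $e(r)\leq C''r^{2\alpha}$. Morrey's growth lemma \cite[Theorem 7.19]{GT} turns this into the $C^\alpha$ bound. \qed

\end{document}
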